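\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{\,\mathrm d}

\title{A Short Proof of Keller's Lower Bound\\ on the Hadwiger--Debrunner Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hadwiger--Debrunner number $\HD_d(p,q)$ is the number of points needed, in the worst case, to pierce a finite family of convex sets in $\R^d$ in which every $p$ members include $q$ with a common point. Keller recently proved that $\HD_d(p,q)\ge p^{\gamma-o(1)}$ for fixed $q>d\ge2$, where $\gamma=\frac{q-1}{q-d}$, by applying hypergraph containers to a random family of parallelotopes. We give a short, self-contained proof that handles all $d$ and $q$ at once and yields the slightly stronger bound $\Omega(p^\gamma/(\log p)^{2\gamma+1})$. Its geometric part is a basis exchange, and an elementary entropy argument takes the place of the container theorem.
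\end{abstract}

\section{Introduction}

\subsection{Background}

\textbf{The $(p,q)$ theorem.} A family of at least $p$ nonempty sets has the \emph{$(p,q)$ property} if every $p$ of its members include $q$ with a common point. Settling a problem of Hadwiger and Debrunner~\cite{HD57}, Alon and Kleitman~\cite{AK92} showed that when $p\ge q\ge d+1$, a bounded number of points suffices to pierce any finite family of convex sets in $\R^d$ with this property. The least such number is denoted by $\HD_d(p,q)$. Throughout the paper $d\ge2$ and $q\ge d+1$ are fixed, and
\[
 \gamma=\frac{q-1}{q-d},\qquad\text{so that } 1<\gamma\le d .
\]
Keller, Smorodinsky and Tardos~\cite{KST18} proved that $\HD_d(p,q)\le p^{d\gamma+o(1)}$. Rubin's weak $\eps$-nets~\cite{Rubin22,Rubin26} reduce the factor $d$ in this exponent to about $d-1/2$.

\medskip\noindent\textbf{Lower bounds via weak nets and via hyperplanes.} Lower bounds for weak $\eps$-nets, due to Bukh, Matou\v sek and Nivasch~\cite{BMN11} and to Bhore, Browne and Zheng~\cite{BBZ26}, carry over to $\HD_d(p,q)$. Other bounds come from families of hyperplanes, in the work of Keller and Smorodinsky~\cite{KS21,KS26}, Roche-Newton~\cite{RN26}, and Chen, Ge and Shu~\cite{CGS26}. For $q=d+1$, the last of these papers reaches the exponent $3/2$ in the plane and $\lfloor (d+1)/2\rfloor$ in higher dimensions.

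\medskip\noindent\textbf{Lower bounds via random slabs.} Keller~\cite{Keller26} thickened the hyperplanes to slabs, chose the slabs at random, and obtained
\begin{equation}\label{eq:keller}
 \HD_d(p,q)\ge c_{d,q}\,\frac{p^{\gamma}\log\log p}{(\log p)^{\kappa}},
 \qquad
 \kappa=\begin{cases}\max\{3d+1,d^2\},&q=d+1,\\ 3d+1,&q\ge d+2,\end{cases}
\end{equation}
for large $p$, with compact parallelotopes as the convex sets. Her proof builds a weight function on intersecting tuples, using repeated affine rescaling, volume cutoffs on all faces of a tuple, and a small-determinant estimate. It then discretizes the weights, selects hypergraphs with controlled degrees, and iterates the hypergraph container theorem~\cite{BMS15,ST15}. We know of no other proof of~\eqref{eq:keller}.

\subsection{Our results}

We give a much shorter analysis of Keller's construction, with slabs that are wider by a factor of $\log n$, where $n$ is their number.

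\begin{theorem}\label{thm:main}
Let $d\ge2$ and $q\ge d+1$. There is $c_{d,q}>0$ such that, for all large enough $p$,
\[
 \HD_d(p,q)\ge c_{d,q}\,\frac{p^{\gamma}}{(\log p)^{2\gamma+1}} .
\]
In particular, $\HD_d(p,d+1)\ge c_d\,p^d/(\log p)^{2d+1}$. The bound is witnessed by a family of compact parallelotopes.
\end{theorem}

\noindent Since $2\gamma+1\le 2d+1\le\kappa-1$, the theorem implies both cases of~\eqref{eq:keller}.

\medskip\noindent\textbf{Discussion.} The proof needs no rescaling, discretization or container theorem. Beyond elementary probability, it relies only on the basic properties of entropy and on the bounded differences inequality.

Several ingredients are borrowed. From~\cite{Keller26} we take the construction, the reduction in Section~\ref{sec:random}, and the ideas of weighting a tuple by a determinant, discarding tubes of small measure, and keeping points away from flats. A random intersecting tuple, generated through its common point, is used for a grid of hyperplanes in~\cite{CGS26}. Section~\ref{sec:entropy} is a version of the pinning, or correlation rounding, argument of Montanari~\cite{Mon08} and of Raghavendra and Tan~\cite{RT12}. Kozma and Samotij~\cite{KoS23} used conditioning of this kind as a probabilistic counterpart of containers; see also~\cite{JPPS26,KP26}. Section~\ref{sec:product} proves an inequality of Janson's type~\cite{Jan90}, and the relation between such inequalities and containers is studied in~\cite{CS24,Nen21}. Our contribution is the sampling and exchange argument of Section~\ref{sec:geometry}, and the way these ingredients are combined.

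\medskip\noindent\textbf{Open problem.} Keller observed that the exponent $\gamma$ is optimal for families of bounded VC dimension, and hence for parallelotopes. The correct power of the logarithm for such families remains to be determined.

\subsection{Organization of the paper}

Section~\ref{sec:overview} fixes the notation and outlines the argument. Section~\ref{sec:proof} contains the full proof.

\section{Proof overview}\label{sec:overview}

Logarithms are natural, and $[q]=\{1,\ldots,q\}$. The letters $c,C$ denote positive constants that depend only on $d,q$ and may change between occurrences. For a large integer $r$, put
\[
 n=r^{q-1},\qquad m=r^{q-d},\qquad w=\frac{\log n}{n},\qquad
 M=\frac{n}{m\log n}=\frac{r^{d-1}}{\log n}.
\]

\noindent\textbf{A random family of slabs.} Let $\Omega=[0,1]^{d-1}\times[0,1]$, and write its points as $P=(a,b)$. We identify $z=(u,v)\in\R^{d-1}\times\R$ with the affine function $z(a)=u\cdot a+v$. The \emph{slab} of $P$ and the \emph{tube} of $z$ are
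\[
 S(P)=\{z\in\R^d:|z(a)-b|\le w\},\qquad T_z=\{P\in\Omega: z\in S(P)\}.
\]
Thus slabs intersect exactly when their defining points share a tube. Every tube has volume at most $2w$. A tuple of points of $\Omega$ is \emph{free} if no tube contains $q$ of its entries. The \emph{sample} consists of $n$ independent uniform points of $\Omega$.

\medskip\noindent\textbf{The structure of the proof.} As in~\cite{Keller26}, the theorem follows from two assertions.
\begin{enumerate}
\item[(A)] With probability $1-o(1)$, no tube contains more than $C\log n$ sample points.
\item[(B)] There is an integer $k\le Cm(\log n)^2$ such that, with probability greater than $1/2$, the sample contains no free $k$-tuple.
\end{enumerate}
Assertion (A) is a union bound. We prove (B) in three steps.

\medskip\noindent\textbf{Reduction to independent points.} If (B) fails, we reveal the points of a random free $k$-tuple of the sample one at a time. The conditional entropy of the next point can drop by only $O(\log n)$ in total. Hence, within $O(m\log n)$ steps, there is a moment at which the next $qm$ points are nearly independent. Their common density is usually at most $M$ on half of its mass, because they come from a uniform sample. It therefore suffices to show that $qm$ independent points with such a density are free with probability at most $e^{-cm}$.

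\medskip\noindent\textbf{Reduction to one random tuple.} This exponential bound follows from a second moment computation, once we have a random $q$-tuple that lies in a tube and whose $j$-point marginals have density $O(m^{j-1})$ relative to independent points.

\medskip\noindent\textbf{Exchanging the basis.} To get this tuple we draw $d$ independent points, called the basis, then a random tube through them, and then $q-d$ more points in that tube. The joint density is symmetric in the $q$ points except for one factor, the determinant of the basis. So we can bound a marginal by moving its points into the basis, where they are independent, and paying a ratio of determinants. Each point that does not fit in the basis costs a factor $O(n)$. For $j=q$ the cost is $O(n^{q-d})=O(m^{q-1})$, which explains the exponent $\gamma$.

\section{The lower bound on \texorpdfstring{$\HD_d(p,q)$}{HDd(p,q)}}\label{sec:proof}

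\subsection{Random slabs and the piercing bound}\label{sec:random}

\begin{proof}[Proof of (A)]
Almost surely, any $d$ of the sampled slabs have linearly independent normals. If $d+t$ slabs meet, their intersection is then a polytope, and any vertex of it is cut out by boundary hyperplanes of $d$ different slabs. There are at most $(2n)^d$ choices of these hyperplanes. Given the $d$ slabs, the other slabs contain the vertex independently, each with probability at most $2w$. For $t=\lceil 8d\log n\rceil$, the probability that some $d+t$ slabs meet is therefore at most
\[
 (2n)^d\binom nt(2w)^t\le(2n)^d\Bigl(\frac{2e\log n}{t}\Bigr)^t\le(2n)^de^{-t}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming (B)]
Take $r=\lfloor c_1(p/(\log p)^2)^{1/(q-d)}\rfloor$, with the constant $c_1>0$ so small that $k\le p$. Then $n$ has order $(p/(\log p)^2)^\gamma$, so $n\ge p$ for large $p$. Fix a sample for which the conclusions of (A) and (B) hold and whose last coordinates are distinct. Its slabs have the $(p,q)$ property.

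Pick a common point of each intersecting $q$-tuple of slabs, and take $U>0$ such that $[-U,U]^{d-1}\times\R$ contains these finitely many points. Intersecting the slabs with this set gives $n$ distinct compact parallelotopes, which still have the $(p,q)$ property. By (A), the number of points needed to pierce them is at least $n/(C\log n)\ge c\,p^\gamma/(\log p)^{2\gamma+1}$.
\end{proof}

\subsection{The entropy step}\label{sec:entropy}

Call a probability density $f$ on $\Omega$ \emph{diffuse} if $\int_{\{f>M\}}f\le1/2$. We deduce (B) from the next proposition, which is proved in Section~\ref{sec:product}.

\begin{proposition}\label{prop:product}
There is $c_0=c_0(d,q)>0$ such that, for large $r$, any $qm$ independent points with a common diffuse density form a free tuple with probability at most $e^{-c_0m}$.
\end{proposition}

\begin{proof}[Proof of (B)]
Set
\[
 \ell=qm,\qquad L=\ell\,\lceil 8qc_0^{-1}\log n\rceil,\qquad k=\lceil10L\log n\rceil .
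\]
Let $\mathcal E$ be the event that the sample contains a free $k$-tuple, and suppose that $\Prob(\mathcal E)\ge1/2$. Draw the sample conditioned on $\mathcal E$, and choose $(X_1,\ldots,X_k)$ uniformly among its ordered free $k$-tuples. This sequence is exchangeable. Summing over the possible positions in the sample shows that $(X_1,\ldots,X_t)$ has density at most $2n^t$ on $\Omega^t$.

For $F\in\Omega^t$, let $f_F$ be the conditional density of $X_{t+1}$ given $(X_1,\ldots,X_t)=F$, with $f_F=1$ where this is undefined. Put
\[
 F_t=(X_1,\ldots,X_t),\qquad h_t=\E\log f_{F_t}(X_{t+1}).
\]
Thus $-h_t$ is the conditional differential entropy of $X_{t+1}$ given $F_t$. It is finite because the joint densities are bounded. We have $h_0\ge0$ because $\Omega$ has volume one. We have $h_t\le h_{t+1}$ because the sequence is exchangeable and conditioning does not increase entropy. By the chain rule, $h_0+\cdots+h_{t-1}$ is the expected logarithm of the density of $F_t$. Consequently
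\begin{equation}\label{eq:upper}
 h_L\le\frac{h_0+\cdots+h_{2L-1}}{L}\le\frac{\log(2n^{2L})}{L}\le3\log n .
\end{equation}
We show that $h_t$ grows too fast for this to hold. Fix $0\le t\le L$.

\medskip\noindent\emph{The density $f_{F_t}$ is diffuse with probability at least $1/2$.}
For every $F\in\Omega^t$, the set $\{f_F>M\}$ has volume at most $1/M$. Let $N$ be the maximum, over all ordered $t$-tuples $F$ of sample points, of the number of other sample points in this set. In the unconditioned sample the other points are uniform and independent of $F$, so
\[
 \E e^N\le n^t(1+2/M)^n\le n^{t+2m}.
\]
Jensen's inequality gives $\E[N\mid\mathcal E]\le\log(2n^{t+2m})\le2L\log n$. At most $N$ of the points $X_{t+1},\ldots,X_k$ lie in $\{f_{F_t}>M\}$. Hence, by exchangeability,
\[
 \E\int_{\{f_{F_t}>M\}}f_{F_t}=\Prob\bigl(f_{F_t}(X_{t+1})>M\bigr)\le\frac{2L\log n}{k-t}\le\frac14 ,
\]
and the claim follows from Markov's inequality.

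\medskip\noindent\emph{The increment.}
Let $\nu_{F_t}$ be the conditional density of $Y=(X_{t+1},\ldots,X_{t+\ell})$ given $F_t$. Since $Y$ is always free, Jensen's inequality gives
\[
 \E\Bigl[\log\frac{f_{F_t}^{\otimes\ell}(Y)}{\nu_{F_t}(Y)}\Bigm| F_t\Bigr]
 \le\log\int_{\{\text{free $\ell$-tuples}\}}f_{F_t}^{\otimes\ell}.
\]
The right side is never positive, and by Proposition~\ref{prop:product} it is at most $-c_0m$ when $f_{F_t}$ is diffuse. Its expectation is thus at most $-c_0m/2$. By exchangeability and the chain rule, the left side has expectation
\[
 \ell h_t-(h_t+\cdots+h_{t+\ell-1})\ge\ell(h_t-h_{t+\ell}).
\]
So $h_{t+\ell}\ge h_t+c_0/(2q)$. Applying this for $t=0,\ell,\ldots,L-\ell$ yields $h_L\ge4\log n$, which contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{Tuples with controlled marginals}\label{sec:product}

For a measure $\sigma$ on $\Omega^q$ and $J\subseteq[q]$, let $\sigma_J$ be its marginal on the coordinates in $J$. All the geometry needed for (B) is in the following statement, which is proved in Section~\ref{sec:geometry}.

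\begin{proposition}\label{prop:geometry}
Let $r$ be large, and let $\mu$ be a probability measure on $\Omega$ with density at most $2M$. There is a measure $\sigma$ on $\Omega^q$, of total mass between $1/2$ and $1$ and carried by the tuples that lie in a tube, such that
\[
 \sigma_J\le Cm^{|J|-1}\mu^J\qquad\text{for every nonempty }J\subseteq[q].
\]
\end{proposition}

We also use the bounded differences inequality~\cite{McD89}: if $R$ is a function of $\ell$ independent random variables, and changing any one of them changes $R$ by at most $1$, then $\Prob(R\le\E R-s)\le e^{-2s^2/\ell}$ for all $s>0$.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let $\lambda$ be a probability measure with a diffuse density $f$, and let $\mu$ be $\lambda$ conditioned on $\{f\le M\}$. Then $\mu\le2\lambda$, and Proposition~\ref{prop:geometry} applies to $\mu$. The resulting $\sigma$ has a density $g$ with respect to $\lambda^q$, which we take to vanish on free tuples. The density $g_J$ of $\sigma_J$ with respect to $\lambda^J$ is at most $Cm^{|J|-1}$, so $\int g_J^2\diff\lambda^J\le Cm^{|J|-1}$.

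Let $Y_1,\ldots,Y_{qm}$ be independent with law $\lambda$, and split the indices into $q$ consecutive groups of size $m$. To each set $I$ consisting of one index from each group, assign the weight $W_I=m^{-q}g((Y_i)_{i\in I})$. Put $Z=\sum_IW_I$ and $Z_i=\sum_{I\ni i}W_I$. Then $\E Z\ge1/2$. At most $m^{2q-|J|}$ pairs $(I,I')$ agree in exactly the groups indexed by $J$, and each such pair has $\E W_IW_{I'}=m^{-2q}\int g_J^2\diff\lambda^J$. Therefore
\[
 \E\sum_iZ_i^2=\sum_{I,I'}|I\cap I'|\,\E W_IW_{I'}
 \le\sum_{\emptyset\ne J\subseteq[q]}|J|\,m^{-|J|}\cdot Cm^{|J|-1}\le\frac Cm .
\]

Let $R$ be the least number of entries whose deletion makes $(Y_1,\ldots,Y_{qm})$ free. Every $I$ of positive weight contains a deleted index, so $Z$ is at most the sum of $R$ of the numbers $Z_i$. Using the Cauchy--Schwarz inequality twice,
\[
 \frac12\le\E Z\le\E\Bigl(R\sum_iZ_i^2\Bigr)^{1/2}\le\Bigl(\E R\cdot\frac Cm\Bigr)^{1/2}.
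\]
Thus $\E R\ge cm$. Changing one point changes $R$ by at most $1$, and so
\[
 \Prob(R=0)\le\exp\bigl(-2(\E R)^2/(qm)\bigr)\le e^{-c_0m}.\qedhere
\]
\end{proof}

\subsection{The geometric estimate}\label{sec:geometry}

It remains to prove Proposition~\ref{prop:geometry}. Fix $\mu$ as in its statement. We use one simple volume bound. If $1\le t\le d-1$ and $A$ is the affine hull of $t$ points of $\R^{d-1}$, then $A$ has codimension at least $d-t$, and hence
\begin{equation}\label{eq:flat}
 \operatorname{vol}\{a\in[0,1]^{d-1}:\dist(a,A)\le\delta\}\le C\delta^{d-t}\qquad(\delta>0).
\end{equation}

\paragraph{The random tuple.}
A \emph{basis} is a set $B\subseteq[q]$ of size $d$. Given $B$, generate $z\in\R^d$ and points $P_i=(a_i,b_i)$, $i\in[q]$, as follows.
\begin{enumerate}
\item Draw the points $P_i$, $i\in B$, independently from $\mu$.
\item Draw $z$ uniformly from $\bigcap_{i\in B}S(P_i)$. Equivalently, draw the differences $z(a_i)-b_i$, $i\in B$, independently and uniformly from $[-w,w]$.
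\item Draw the points $P_i$, $i\notin B$, independently from $\mu$ conditioned on $T_z$.
\end{enumerate}
Denote the resulting law by $\Prob_B$. Let $D_B$ be the absolute value of the determinant with rows $(a_i,1)$, $i\in B$. Almost surely $D_B>0$, and the intersection in step~2 has volume $(2w)^d/D_B$. The density of $z$ is thus $(2w)^{-d}\int_{T_z^B}D_B\diff\mu^B$. In particular $\mu(T_z)>0$ almost surely, so step~3 is well defined. With respect to $\mu^q\times\mathrm dz$, the law $\Prob_B$ has density
\begin{equation}\label{eq:density}
 D_B\cdot\frac{\one\{P_1,\ldots,P_q\in T_z\}}{(2w)^d\,\mu(T_z)^{q-d}} .
\end{equation}
Only the factor $D_B$ depends on $B$. We write $\Prob$ for $\Prob_{[d]}$ in the rest of the proof.

\paragraph{The tube is rarely light.}
Our first task is to bound the denominator in~\eqref{eq:density} from below.

\begin{lemma}\label{lem:heavy}
For every $\eps>0$, we have $\Prob(\mu(T_z)<\eps/n)\le C\eps+C/m$.
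\end{lemma}

\begin{proof}
Let $\rho_i$ be the altitude from $a_i$ in the simplex with vertices $a_1,\ldots,a_d\in\R^{d-1}$. By symmetry, at the cost of a factor $d$ we may restrict to the event that $\rho_d$ is the smallest altitude. By~\eqref{eq:flat} with $t=d-1$, we have $\Prob(\rho_d<1/n)\le CM/n\le C/m$, so we may also restrict to $\rho_d\ge1/n$.

The affine function $z$ is the linear combination of the barycentric coordinates of the simplex with coefficients $z(a_i)\in[-2,2]$. The gradient of the $i$th barycentric coordinate has length $1/\rho_i$. On the restricted event we thus have $\|\nabla z\|\le2d/\rho_d$. Since $\rho_d\le d$, this gives
\begin{equation}\label{eq:altitude}
 \frac1n\le\rho_d\le\frac{3d}{1+\|\nabla z\|}.
\end{equation}

Now condition on $P_i$ and $z(a_i)$ for all $i<d$. Let $\eta$ be the signed distance from the hyperplane $\aff\{a_1,\ldots,a_{d-1}\}$ of $\R^{d-1}$, so that $\rho_d=|\eta(a_d)|$. The affine functions with the given values at $a_1,\ldots,a_{d-1}$ form a line $z_s=z_0+s\eta$, $s\in\R$. Choose $z_0$ on this line with $\nabla z_0\perp\nabla\eta$, so that $\|\nabla z_s\|\ge|s|$. Given $P_d$, the parameter $s$ of $z$ is uniform on an interval of length $2w/\rho_d$. Hence $(P_d,s)$ has density $\frac{\rho_d}{2w}\one\{P_d\in T_{z_s}\}$ with respect to $\mu\times\mathrm ds$. Condition~\eqref{eq:altitude} forces $\rho_d\le3d/(1+|s|)$ and $|s|\le3dn$. Integrating over $P_d$ first, the conditional probability that both~\eqref{eq:altitude} and $\mu(T_z)<\eps/n$ hold is at most
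\[
 \int_{-3dn}^{3dn}\frac{3d}{2w(1+|s|)}\cdot\frac{\eps}{n}\diff s\le\frac{C\eps\log n}{wn}=C\eps .\qedhere
\]
\end{proof}

\paragraph{The good event.}
For $0<\eps<1$, let $\mathcal G$ be the event that $D_{[d]}>0$, that $\mu(T_z)\ge\eps/n$, and that
\begin{equation}\label{eq:far}
 \dist\bigl(a_y,\aff\{a_i:i\in K\}\bigr)\ge\eps^2r^{-|K|}
\end{equation}
for all $y\in[q]\setminus[d]$ and all $K\subseteq[q]\setminus\{y\}$ with $1\le|K|\le d-1$.

Fix such $y$ and $K$, and put $t=|K|$. Condition on $z$ and on all the points other than $P_y$. If $\mu(T_z)\ge\eps/n$, then $a_y$ has density at most $2M\cdot2w\cdot n/\eps=4r^{d-1}/\eps$. By~\eqref{eq:flat}, condition~\eqref{eq:far} then fails with probability at most
\[
 C\eps^{-1}r^{d-1}(\eps^2r^{-t})^{d-t}\le C\eps,
\]
because $t(d-t)\ge d-1$. Together with Lemma~\ref{lem:heavy}, this gives $\Prob(\mathcal G)\ge1-C\eps-C/m$. We now fix $\eps=\eps(d,q)$ so that $\Prob(\mathcal G)\ge1/2$ for large $r$.

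\paragraph{Exchanging the basis.}
The last ingredient is a quantitative form of Steinitz exchange. Say that a basis $B$ is \emph{nested} with $J\subseteq[q]$ if $J\subseteq B$ or $B\subseteq J$.

\begin{lemma}\label{lem:exchange}
Let $J\subseteq[q]$ have size $j\ge1$. For every outcome in $\mathcal G$, some basis $B$ nested with $J$ satisfies
\[
 D_{[d]}\le Cm^{j-1}n^{-|J\setminus B|}D_B .
\]
\end{lemma}

\begin{proof}
Start with $B=[d]$. As long as $B$ is not nested with $J$, pick $y\in J\setminus B$ and exchange it for an element of $B\setminus J$, chosen as below. Elements of $J$ never leave $B$, so $y\notin[d]$.

Put $K=B\cap J$, so that $|K|\le\min\{j,d\}-1$, and write $a_y=\sum_{i\in B}\beta_ia_i$ with $\sum_{i\in B}\beta_i=1$. If $K$ is empty, then $\sum_{i\in B\setminus J}|\beta_i|\ge1$. Otherwise, fix $i_0\in K$. The point
\[
 a_y-\sum_{i\in B\setminus J}\beta_i(a_i-a_{i_0})
\]
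lies in $\aff\{a_i:i\in K\}$, so~\eqref{eq:far} gives $\sqrt d\sum_{i\in B\setminus J}|\beta_i|\ge\eps^2r^{-|K|}$. In both cases some $i\in B\setminus J$ has $|\beta_i|\ge cr^{-|K|}$. We replace this $i$ by $y$, which multiplies $D_B$ by $|\beta_i|$.

Each exchange permanently adds an index outside $[d]$ and permanently removes an index outside $J$. So there are at most $\min\{q-d,q-j\}$ exchanges. If $j\le d$, we end with $J\subseteq B$ and
\[
 D_{[d]}/D_B\le Cr^{(q-d)(j-1)}=Cm^{j-1}.
\]
If $j>d$, we end with $B\subseteq J$ and
\[
 D_{[d]}/D_B\le Cr^{(q-j)(d-1)}=Cr^{(q-d)(j-1)-(q-1)(j-d)}=Cm^{j-1}n^{-(j-d)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Define $\sigma(\,\cdot\,)=\Prob(\mathcal G\text{ and }(P_1,\ldots,P_q)\in\cdot\,)$. This measure has mass between $1/2$ and $1$, and is carried by tuples that lie in a tube.

Fix a nonempty $J\subseteq[q]$, a Borel set $E\subseteq\Omega^J$, and a basis $B$ nested with $J$. Under $\Prob_B$, the points indexed by $B$ are independent with law $\mu$. Given these points and $z$, the other points are independent, and their law is at most $(n/\eps)\mu$ whenever $\mu(T_z)\ge\eps/n$. Hence
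\[
 \Prob_B\bigl(\mathcal G\text{ and }(P_i)_{i\in J}\in E\bigr)\le(n/\eps)^{|J\setminus B|}\mu^J(E).
\]
By~\eqref{eq:density} and Lemma~\ref{lem:exchange}, it follows that
\[
 \sigma_J(E)\le\sum_{B\text{ nested with }J}Cm^{|J|-1}n^{-|J\setminus B|}\,
 \Prob_B\bigl(\mathcal G\text{ and }(P_i)_{i\in J}\in E\bigr)
 \le Cm^{|J|-1}\mu^J(E).\qedhere
\]
\end{proof}

This establishes Proposition~\ref{prop:product}, assertion (B), and Theorem~\ref{thm:main}.

\end{document}
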